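\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bF}{\mathsf{F}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\Dq}{\mathsf{D}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ct}{CT}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\baselineskip=16pt
\parskip=5pt

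\title[Sections of abelian fibrations]{Sections of abelian fibrations and the limits of quasimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the genus zero Gromov--Witten invariants in all section classes of abelian fibrations over $\BP^1$ with rigid unobstructed sections and toric singular fibers, in every dimension. Each section is weighted by local factors of the singular fibers. The factor of an irreducible fiber is the inverse Mahler measure of a Riemann theta function. For abelian surfaces we write it as an infinite product, using Hecke operators on quasi-Jacobi forms. For Calabi--Yau threefolds with irreducible toric fibers, we deduce that the series is quasimodular exactly when the Euler characteristic vanishes, and that an explicit factor restores modularity in all other cases.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
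\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a nonsingular complex projective variety, and let
\[ \pi\colon X\to\BP^1 \]
be a morphism whose nonsingular fibers are abelian varieties of dimension~$r$. We assume throughout that
\begin{equation}\label{eq:rigid}
\pi \text{ has a section with normal bundle } \CO(-1)^{\oplus r}\,.
\end{equation}
The basic examples are rational elliptic surfaces ($r=1$) and Calabi--Yau threefolds fibered in abelian surfaces ($r=2$). Curve classes are taken modulo torsion. A class $\beta$ with $\pi_*\beta=[\BP^1]$ is a \emph{section class}. We study the series
\[ \bZ_X=\sum_{\pi_*\beta=[\BP^1]}N_\beta\,q^\beta\,,\qquad N_\beta=\int_{[\Mbar_{0,0}(X,\beta)]^{vir}}1\,. \]
For an ample divisor $H$, put $\bZ_{X,H}=\sum N_\beta\,q^{H\cdot\beta}$ with $q=e^{2\pi i\tau}$.

\subsection{Quasimodularity}
Curve counts on elliptic fibrations, summed over the fiber class, tend to be quasimodular forms. The first case is the computation of Bryan and Leung~\cite{BL} for section classes on rational elliptic and K3 surfaces. Every nodal fiber contributes the factor
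\begin{equation}\label{eq:BL}
\prod_{n\geq1}(1-q^n)^{-1}\,,
\end{equation}
and $24$ such factors give the Yau--Zaslow formula. For K3 surfaces, quasimodularity in all genera was proved by Maulik, Pandharipande, and Thomas~\cite{MPT} in primitive classes, and by Bae and Buelles~\cite{BB} in divisibility two. In higher divisibility it follows from the multiple cover formula, which Oberdieck and Pandharipande~\cite{OPa} have reduced to a GW/PT correspondence in families. The conjectures of Oberdieck and Pixton~\cite{OPi} treat general elliptic fibrations with a section and integral fibers.

It is natural to ask how much of this survives when the fibers have higher dimension. Oberdieck~\cite{Ob} conjectures quasimodularity for the universal abelian variety, and asks what happens at the boundary. Oberdieck and Williams~\cite{OW} raise the question for fibrations in Calabi--Yau surfaces, and find more complicated behavior in fiber classes. In section classes, modular answers are known for some threefolds with mildly singular fibers~\cite{HSS,Sa}.

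We answer the question for section classes in genus zero, allowing totally degenerate fibers. This is only the first layer of the problem. We prove nothing about higher genus, higher degree over the base, or logarithmic invariants, and we do not prove the multiple cover formula for K3 surfaces.

\subsection{Section formula}\label{sec:formula}
We consider singular fibers of the kind constructed by Mumford~\cite{Mu}. Let $1\leq k\leq r$, and let $\CT$ be a triangulation of $\BR^k$ into unimodular lattice simplices, invariant under a sublattice $\Lambda\subset\BZ^k$ of finite index. The cone over $\CT\times\{1\}$ is the fan of a nonsingular toric variety $Y$, locally of finite type, with trivial canonical bundle. The last coordinate gives a function $t\colon Y\to\BC$. Its zero fiber is the reduced union of compact toric divisors $D_n$, $n\in\BZ^k$, and its other fibers are tori $T=(\BC^*)^k$.

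We call the fiber $X_v$ \emph{toric of rank $k$} if, over some coordinate disc $\Delta$ centered at $v$, there is a holomorphic Galois covering
\[ \rho\colon Y_\Delta\times\BC^{r-k}\to X_\Delta \]
with two properties:
\begin{enumerate}[label=(\alph*)]
\item for $t\neq0$, the map $T\times\BC^{r-k}\to X_t$ is a homomorphism up to translation;
\item the deck group permutes the divisors $D_n\times\BC^{r-k}$ through the translations by $\Lambda$.
\end{enumerate}
The components of $X_v$ are then indexed by $\BZ^k/\Lambda$.

Intersection with the $D_n$ identifies $H_2(Y,\BZ)$ with the group of finitely supported integer vectors $d=(d_n)$ satisfying $\sum d_n=0$ and $\sum d_n\,n=0$. Let $R_m$ be the set of nonzero $d$ with $d_n\geq0$ for all $n\neq m$. The system
\begin{equation}\label{eq:system}
\log\delta_m=\sum_{d\in R_m}\frac{(-1)^{d_m}(-d_m-1)!}{\prod_{n\neq m}d_n!}\;q^{d}\prod_n\delta_n^{d_n}\,,\qquad m\in\BZ^k\,,
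\end{equation}
has a unique solution in series $\delta_m$ with constant term~$1$, see Section~\ref{sec:convex}. The image of $\delta_m$ under $q^d\mapsto q^{\rho_*d}$ depends only on $m$ modulo~$\Lambda$. For a section $s$ of $\pi$, let $\delta_{v,s}$ be this image for the component of $X_v$ which meets~$s$.

\begin{theorem}\label{thm:sections}
Assume that all singular fibers of $\pi$ are toric. Then
\[ \bZ_X=\sum_{s}q^{[s]}\prod_{v}\delta_{v,s}\,, \]
where $s$ runs over the sections and $v$ over the singular values of~$\pi$. If $X_v$ is irreducible, there is a quadratic form $Q_v$ on $\BZ^k$, with values in $H_2(X,\BQ)$, such that $\rho_*d=\frac12\sum d_nQ_v(n)$, and
\begin{equation}\label{eq:mahler}
\delta_{v,s}=\exp\Big(-\ct\,\log\sum_{n\in\BZ^k}q^{Q_v(n)/2}x^n\Big)\,.
\end{equation}
\end{theorem}

Here $\ct$ is the constant term in $x$, so \eqref{eq:mahler} is the inverse Mahler measure of a theta function. For $k=1$, the Jacobi triple product turns it into~\eqref{eq:BL}.

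The local series themselves are not new. The system~\eqref{eq:system} is the normalization condition of Gross and Siebert~\cite{GS}, and it governs disc counts on toric Calabi--Yau varieties~\cite{CCLT}. Kanazawa and Lau~\cite{KL} obtained~\eqref{eq:mahler} as a disc count on periodic toric varieties of type $\widetilde A$, and viewed it as an analogue of the eta function. Theorem~\ref{thm:sections} shows that these series compute closed invariants of compact abelian fibrations.

\subsection{Hecke operator}
For $k=2$ and $\Lambda=\BZ^2$ there is one triangulation up to $\mathrm{GL}_2(\BZ)$. It is cut out by the lines on which $a$, $b$ or $a+b$ is an integer. Let $q_1,q_2,q_3$ be the variables of the three double curves of the fiber. The local factor is $\exp(-\mu)$, where
\begin{equation}\label{eq:theta}
\mu=\ct\,\log\theta\,,\qquad\theta=\sum_{a,b\in\BZ}q_1^{a^2/2}q_2^{b^2/2}q_3^{(a+b)^2/2}x^ay^b\,.
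\end{equation}
Let $\phi_{-2}=\zeta-2+\zeta^{-1}+O(q)$ and $\phi_0=\zeta+10+\zeta^{-1}+O(q)$ be the standard weak Jacobi forms of index one and weights $-2$ and $0$, and set
\[ \varphi=\tfrac1{12}\big(E_2\,\phi_{-2}-\phi_0\big)\,. \]
We write $c(D)$, $c_0(D)$ and $e(D)$ for the coefficients of $q^j\zeta^l$ in $\phi_{-2}$, $\phi_0$ and~$\varphi$. They depend only on $D=4j-l^2$. We have $e(D)=0$ for $D<0$, and
\[ e(0)=-1\,,\quad e(3)=4\,,\quad e(4)=-6\,,\quad e(7)=24\,,\quad e(8)=-36\,. \]
For nonzero $b=(b_1,b_2,b_3)\in\BZ_{\geq0}^3$, let $q^b=q_1^{b_1}q_2^{b_2}q_3^{b_3}$ and
\[ \|b\|=2(b_1b_2+b_1b_3+b_2b_3)-b_1^2-b_2^2-b_3^2\,. \]
Let $\square$ be the differential operator with $\square\,q^b=\|b\|\,q^b$, and define
\[ \bF=\sum_bc(\|b\|)\Li_3(q^b)\,. \]
This is the genus zero potential of one singular fiber in Bryan's study of the banana manifold~\cite{Br}. Finally, let $\chi_{10}$ be the Igusa cusp form, with leading term $q_1q_2q_3$.

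\begin{theorem}\label{thm:product}
We have
\[ \exp(-\mu)=\prod_b(1-q^b)^{e(\|b\|)}=\Big(\frac{\chi_{10}}{q_1q_2q_3}\Big)^{-1/20}\exp\Big(\frac1{10}\,\square\,\bF\Big)\,. \]
\end{theorem}

The exponents depend on $\|b\|$ but not on the divisibility of $b$. Thus $\mu$ obeys a multiple cover formula. As for K3 surfaces in~\cite{BB}, it is expressed by Hecke operators acting on a quasimodular object.

\subsection{Calabi--Yau threefolds}
Let $\CK$ be the field of meromorphic functions on the upper half-plane generated by $E_2$ and by the modular forms of integral weight for all subgroups of finite index in $\mathrm{SL}_2(\BZ)$. It contains the quasimodular forms of every level, with or without poles.

\begin{theorem}\label{thm:modular}
Let $r=2$, and assume that all singular fibers are toric and irreducible. Let $H$ be ample.
\begin{enumerate}[label=(\roman*)]
\item If $\chi(X)=0$, then $q^c\,\bZ_{X,H}$ is a weakly holomorphic modular form of weight in $\frac12\BZ$ for some $c\in\BQ$.
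\item If $\chi(X)\neq0$, then $q^c\,\bZ_{X,H}^N$ is not the expansion of an element of $\CK$, for any $c\in\BQ$ and $N\geq1$.
\item In both cases, for suitable $c\in\BQ$ and $N\geq1$, the $N$-th power of
\[ q^c\,\bZ_{X,H}\prod_v\exp\Big(-\frac1{10}(\square\,\bF)_v\Big) \]
is a meromorphic modular form. Here $v$ runs over the fibers of rank two, and the subscript means the substitution $q_i=q^{H\cdot C_i}$ for the double curves $C_i$ of $X_v$.
\end{enumerate}
\end{theorem}

So a section and integral fibers do not guarantee quasimodularity in relative dimension two. The correction in~(iii) has the shape of the invariant dilaton of heterotic string theory~\cite{dW,HM}.

\subsection{Plan of the paper}
Section~\ref{sec:hecke} proves Theorem~\ref{thm:product}. In Section~\ref{sec:local} we attach a model fibration to each component of a toric fiber, and compute its invariants with the toric mirror theorem. Section~\ref{sec:gluing} shows that the moduli spaces of stable maps to $X$ are products of those of the models. Theorems~\ref{thm:sections} and~\ref{thm:modular} are proved in Section~\ref{sec:proofs}, and examples follow in Section~\ref{sec:examples}. The appendix contains the asymptotic expansion which obstructs modularity.

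\section{Quasi-Jacobi forms and Hecke operators}\label{sec:hecke}

\subsection{Quasi-Jacobi forms}
Let $\zeta=e^{2\pi iz}$, and let $J_{w,n}$ be the space of weak Jacobi forms of weight $w$ and index $n$, see~\cite{EZ}. Define
\[ \CJ_n=J_{0,n}+E_2\cdot J_{-2,n}\,. \]
We write $\ord$ for the order of vanishing in $q$.

\begin{lemma}\label{lem:order}
If $n\geq1$ and $\Phi\in\CJ_n$ is nonzero, then $\ord\Phi\leq n/3$.
\end{lemma}
\begin{proof}
Multiplication by $\exp(\pi^2nE_2z^2/3)$ removes the exponential factor from the modular transformation law. Hence
\[ \exp(\pi^2nE_2z^2/3)\,\Phi=\sum_{j\geq0}(a_j+E_2b_j)z^j\,, \]
with modular forms $a_j$ and $b_j$ of weights $j$ and $j-2$. For general $\tau$, the function $\Phi$ has $2n$ zeros modulo $\BZ+\BZ\tau$. So $f=a_j+E_2b_j$ is nonzero for some $j\leq2n$, and $\ord f\geq\ord\Phi$.

Drop the index $j$, let $\Dq=q\frac d{dq}$, and let $\partial$ be the Serre derivative. From $12\Dq E_2=E_2^2-E_4$ we get
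\[ W:=f^2-12(b\,\Dq f-f\,\Dq b)=a^2+E_4b^2-12(b\,\partial a-a\,\partial b)\,. \]
Thus $W$ is a modular form of weight $2j$ with $\ord W\geq\ord f$. It is nonzero, since $W=0$ would give $\Dq(b/f)=-1/12$, which no Laurent series satisfies. The valence formula yields $\ord f\leq j/6\leq n/3$.
\end{proof}

\subsection{Hecke operators}
The Hecke operator of weight $w$ is
\[ (\Phi|_w\bV_n)(\tau,z)=n^{w-1}\sum_{ad=n}\ \sum_{b\bmod d}d^{-w}\,\Phi\Big(\frac{a\tau+b}d,az\Big)\,. \]
It takes functions with the transformation laws of weight $w$ and index $1$ to functions with those of weight $w$ and index $n$ \cite[Section~4]{EZ}. In weight zero,
\begin{equation}\label{eq:hecke}
\varphi|_0\bV_n=\sum_{j,l}\ \sum_{a\mid(n,j,l)}\frac1a\,e\Big(\frac{4nj-l^2}{a^2}\Big)q^j\zeta^l\,.
\end{equation}

\begin{lemma}\label{lem:hecke}
If $\Phi\in\CJ_1$, then $\Phi|_0\bV_n\in\CJ_n$.
\end{lemma}
\begin{proof}
Write $\Phi=A+E_2B$. Let $\widehat E_2=E_2-3/(\pi\operatorname{Im}\tau)$ and $\widehat\Phi=A+\widehat E_2B$, and put $B'=n\,B|_{-2}\bV_n\in J_{-2,n}$. Since $\operatorname{Im}\frac{a\tau+b}d=\frac n{d^2}\operatorname{Im}\tau$,
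\[ \Phi|_0\bV_n-E_2B'=\widehat\Phi|_0\bV_n-\widehat E_2B'\,. \]
The left side is holomorphic and has no negative powers of $q$. The right side transforms with weight $0$ and index $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}
We compare Fourier--Jacobi expansions using their symmetry, in the manner of Aoki~\cite{Ao}. Put
\[ q=q_1q_3\,,\qquad p=q_2q_3\,,\qquad\zeta=q_3\,,\qquad x=e^{2\pi iu}\,. \]
Then $q^b=q^{b_1}p^{b_2}\zeta^l$ with $l=b_3-b_1-b_2$, and $\|b\|=4b_1b_2-l^2$. With $\vartheta(u)=\sum_aq^{a^2/2}x^a$ we have
\[ \log\theta=\log\vartheta(u)+\log\Big(1+\sum_{\nu\neq0}p^{\nu^2/2}y^\nu\,\frac{\vartheta(u+\nu z)}{\vartheta(u)}\Big)\,. \]
Write $\mu=\sum_{n\geq0}\mu_np^n$. The triple product gives $\mu_0=-\sum_{j\geq1}\Li_1(q^j)$.

We claim that $\mu_n\in\CJ_n$ for $n\geq1$. The coefficient of $y^0p^n$ in $\log\theta$ is a finite linear combination of products $\prod_i\vartheta(u+\nu_iz)/\vartheta(u)$ with $\sum\nu_i=0$ and $\sum\nu_i^2=2n$. Its integral over $u\in[0,1]$ is $\mu_n$. After shifting $u$ by $(1+\tau)/2$, such a product becomes
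\[ P=\prod_i\frac{\vartheta_1(u+\nu_iz)}{\vartheta_1(u)}\,, \]
where $\vartheta_1$ is the odd theta function. The function $P$ is elliptic in $u$ with poles only at lattice points, and it transforms with weight $0$ and index $n$ in~$z$. There is a unique finite expansion
\[ P=A(\tau,z)+\sum_{j\geq0}B_j(\tau,z)\,\wp^{(j)}(u)\,. \]
Its coefficients are read off from the Laurent series at $u=0$, so they are holomorphic and regular at $q=0$. By uniqueness, $A\in J_{0,n}$ and $B_0\in J_{-2,n}$. The integral of $P$ over a horizontal period is $A-\frac{\pi^2}3E_2B_0$. This proves the claim.

Now let $\mu'=\sum_be(\|b\|)\Li_1(q^b)$. Its $p^0$-coefficient is $\mu_0$, because $e(0)=-1$ and $e(D)=0$ for $D<0$. For $n\geq1$, its $p^n$-coefficient is~\eqref{eq:hecke}, which lies in $\CJ_n$ by Lemma~\ref{lem:hecke}. Suppose that $\mu\neq\mu'$, and let $\Phi\,p^n$ be the first nonzero term of the difference. Then $n\geq1$ and $\Phi\in\CJ_n$. Both series are symmetric in $p$ and $q$, so $\ord\Phi\geq n$. This contradicts Lemma~\ref{lem:order}, and the first equality follows.

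For the second equality, the modified heat operator shows that
\[ \sum_{j,l}(4j-l^2)\,c(4j-l^2)\,q^j\zeta^l+\tfrac56E_2\phi_{-2} \]
lies in $J_{0,1}=\BC\phi_0$. Its $q^0$-term identifies it as $-\phi_0/6$. Therefore
\[ 10\,e(D)=-D\,c(D)-c_0(D)\,. \]
It remains to use $\square\Li_3(q^b)=\|b\|\Li_1(q^b)$ and the product formula~\cite{GN}
\[ \chi_{10}=q_1q_2q_3\prod_b(1-q^b)^{2c_0(\|b\|)}\,. \]
This proves Theorem~\ref{thm:product}.\qed

\section{Local models}\label{sec:local}

In this section we fix a toric fiber $X_v$ and an ample divisor $H$.

\subsection{Degrees}\label{sec:convex}
The \emph{degree} of $d\in H_2(Y,\BZ)$ is the integer $H\cdot\rho_*d$. It equals $\sum d_nw(n)$ for a function $w$ on $\BZ^k$, unique up to affine functions. Compact toric curves have positive degree, so the piecewise linear extension of $w$ is strictly convex with respect to $\CT$.

Given $m$, we can therefore normalize $w$ so that $w(m)=0$ and $w(n)\geq\varepsilon|n-m|$. It follows that the elements of $R_m$ have degree at least one, and that only finitely many have degree below a given bound. So~\eqref{eq:system} determines the $\delta_m$ by induction on the degree. Moreover, the terms of $\delta_m$ of degree at most $N$ involve only finitely many vertices.

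\subsection{Model fibration}
Fix $m\in\BZ^k$. The ray through $(m,1)$ defines an open set $T\times\BC\subset Y$, on which $t$ is the second coordinate. Glue $T\times\BP^1$ to $Y$ along this set. Blow up the point $(1,\infty)$, and remove the proper transform of the fiber over $\infty$. Finally, take the fiber product over $\BP^1$ with the total space of $\CO(-1)^{\oplus(r-k)}$. We obtain
\[ W_m\to\BP^1\,, \]
which over $\BC$ is $Y\times\BC^{r-k}$.

Every morphism $\BP^1\setminus\{0\}\to T$ is constant, so $W_m$ has a single section~$s_0$. It has normal bundle $\CO(-1)^{\oplus r}$ and meets $D_m$ at the point $y=(1,0)$. The fibers over $t\neq0$ are affine. Hence a genus zero stable map of degree one over $\BP^1$ consists of $s_0$ and a tree of rational curves in $Y$, possibly empty, attached at~$y$. Let $M_m(\alpha)$ be the moduli space of such maps for which the tree has class $\alpha\in H_2(Y,\BZ)$.

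A tree of degree at most $N$ has at most $N$ noncontracted components, each lying in some $D_n$. It thus stays in a fixed finite union of compact divisors. Keeping finitely many charts of $Y$, we may regard the target as quasi-projective, and $M_m(\alpha)$ is proper of virtual dimension zero.

\begin{proposition}\label{prop:local}
We have $\displaystyle\sum_\alpha q^\alpha\int_{[M_m(\alpha)]^{vir}}1=\delta_m$.
\end{proposition}

\subsection{Mirror theorem}
We recall the equivariant mirror theorem of Givental~\cite{Gi}, in the form proved in~\cite[Theorem~31]{CCIT}. Let $Y'$ be the toric Calabi--Yau orbifold of a regular triangulation of a lattice polytope $P$, such that every lattice point of $P$ is a vertex. Let $D_n$ now denote the equivariant divisor classes. The components of the $J$- and $I$-functions in the untwisted sector are
\begin{align*}
J(q,z)&=1+\sum_{\alpha\neq0}q^\alpha\,\ev_*\frac{[\Mbar_{0,1}(Y',\alpha)]^{vir}}{z(z-\psi)}\,,\\
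I(\tilde q,z)&=\sum_d\tilde q^{\,d}\prod_n\frac{\prod_{j\leq0}(D_n+jz)}{\prod_{j\leq d_n}(D_n+jz)}\,,
\end{align*}
where $d$ runs over the integer relations supported in $P$. All twisted sectors have age at least two, so they do not contribute to the mirror map. Expanding in $1/z$ gives $I=1+z^{-1}\sum_ng_nD_n+O(z^{-2})$, with
\[ g_m=-\sum_{d\in R_m}\frac{(-1)^{d_m}(-d_m-1)!}{\prod_{n\neq m}d_n!}\,\tilde q^{\,d}\,, \]
again summed over $d$ supported in $P$. The theorem states that
\begin{equation}\label{eq:mirror}
J(q,z)=e^{-\sum_ng_nD_n/z}\,I(\tilde q,z)\,,\qquad q^d=\tilde q^{\,d}\,e^{\sum_nd_ng_n}\,.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:local}}
The cocharacter $(m,1)$ defines a $\BC^*$-action on $Y$ which fixes $D_m$ pointwise and scales $t$. It extends to $W_m$ and preserves $s_0$. Let $\lambda$ be the weight of the tangent line to $s_0$ at~$y$.

Let $\alpha\neq0$. The fixed locus in $M_m(\alpha)$ is the fixed locus in $\ev^{-1}(y)\subset\Mbar_{0,1}(Y,\alpha)$. The normal bundle of $s_0$ has no cohomology, so the two virtual tangent bundles differ by just two terms. One is the motion of the attaching point along $s_0$, with Euler class $\lambda$. The other is the smoothing of the node, with Euler class $\lambda-\psi$. The component of the tree through the node maps to $D_m$, so $\psi$ has weight zero and both terms are moving. Virtual localization~\cite{GP} gives
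\begin{equation}\label{eq:loc}
\int_{[M_m(\alpha)]^{vir}}1=\int_{[\ev^{-1}(y)]^{vir}}\frac1{\lambda(\lambda-\psi)}\,.
\end{equation}

Fix $N$, and let $P$ be a large lattice box around $m$. A small generic perturbation of $w|_P$ defines a regular triangulation of $P$. It has all lattice points as vertices and contains every simplex of $\CT$ which lies in $P$. Let $Y'$ be the associated orbifold. The class $w$ is nef on $Y'$. For $P$ large, the stable maps of degree at most $N$ through $y$ are the same for $Y$ and $Y'$, and lie in a common open set. Up to degree $N$, the generating series of~\eqref{eq:loc} is therefore the restriction of $J(q,z)$ to $y$, evaluated at $z=\lambda$.

At $y$, the class $D_m$ restricts to $\lambda$ and all other $D_n$ restrict to zero. With $a=\lambda/z$ we find
\[ I|_y=1+\sum_{d\in R_m}\frac{a(a-1)\cdots(a+d_m+1)}{\prod_{n\neq m}d_n!}\,\tilde q^{\,d}\,. \]
Every $d\in R_m$ has $d_m\leq-2$, so $I|_y=1$ at $a=1$. By~\eqref{eq:mirror}, our series equals $e^{-g_m}$ up to degree $N$.

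The change of variables in~\eqref{eq:mirror} says that the series $e^{-g_n}$ solve~\eqref{eq:system}, with the sum restricted to $d$ supported in $P$. By Section~\ref{sec:convex}, $e^{-g_m}$ agrees with $\delta_m$ up to degree $N$ once $P$ is large.\qed

\section{Factorization of the moduli space}\label{sec:gluing}

Bryan and Leung~\cite{BL} lift the vertical components of a stable map to the universal cover of a nodal fiber. We do the same. To control the scheme structure and the virtual class in higher dimension, we use infinitesimal translations in the fibers.

\subsection{Vertical vector fields}
Let $\Sigma\subset\BP^1$ be the set of singular values of~$\pi$, and let $V$ be the pushforward to $\BP^1$ of the sheaf of vertical vector fields on $X$. Away from $\Sigma$, it is the bundle of Lie algebras of the fibers.

Near $v\in\Sigma$, the $r$ vector fields which generate the action of $T\times\BC^{r-k}$ descend along $\rho$, by~(a). They trivialize the vertical tangent bundle wherever $\pi$ is smooth, and every section $s$ lies in this locus. So they form a basis of $V$, and $V$ maps isomorphically to the normal bundle of each section. By~\eqref{eq:rigid},
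\begin{equation}\label{eq:acyclic}
H^0(\BP^1,V)=H^1(\BP^1,V)=0\,.
\end{equation}
In particular, all sections are rigid, and only finitely many have degree below a given bound.

Abelian varieties contain no rational curves. Thus a genus zero stable map in a section class consists of a section $s$ and at most one tree over each $v\in\Sigma$. For fixed $\beta$, the loci with given $s$ are closed, disjoint and finite in number, so they are also open.

\subsection{Gluing}
We treat $X$ and the models $W_m$ together. Consider a complex manifold $W\to\BP^1$, a section $s$, and a finite set $\Sigma\subset\BP^1$. Suppose given a vector bundle $V$ of commuting vertical vector fields which satisfies~\eqref{eq:acyclic} and maps isomorphically to the normal bundle of $s$. For $W_m$ we take $\Sigma=\{0\}$, and for $V$ the fields of $T\times\BC^{r-k}$ with coefficients in $\CO(-1)$.

Let $M(W,s)$ be the analytic stack of families of stable maps whose members consist of $s$ and trees over $\Sigma$. We test it on Stein spaces $S$ with nilpotent nilradical $\mathfrak n$. For $U\subset\BP^1$ open, a section $\eta$ of $V\boxtimes\mathfrak n$ on $U\times S$ defines an automorphism $\exp(\eta)$ of $W_U\times S$. A section of $W_U\times S\to U\times S$ which agrees with $s$ modulo $\mathfrak n$ equals $\exp(\xi)s$ for a unique such~$\xi$.

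Choose disjoint discs $\Delta_v$ around the points of $\Sigma$, and define a groupoid $\CN_v(S)$ as follows. An object is a family of nodal curves $C_v\to S$ with a map $f_v\colon C_v\to W$, such that $C_v\to\Delta_v\times S$ is proper and each member consists of $s|_{\Delta_v}$ and a stable tree over $v$, possibly empty. A morphism $(C_v,f_v)\to(C_v',f_v')$ is a pair $(\phi,\eta)$, where $\phi\colon C_v\to C_v'$ is an isomorphism over $S$, $\eta$ is a section of $V\boxtimes\mathfrak n$ on $\Delta_v\times S$, and
\[ f_v'\circ\phi=\exp(\eta)\circ f_v\,. \]

\begin{proposition}\label{prop:gluing}
Restriction is an equivalence $M(W,s)\to\prod_{v\in\Sigma}\CN_v$. Under this equivalence, the virtual tangent complex is a direct sum of complexes on the factors, each defined by the data over $\Delta_v$ alone.
\end{proposition}
\begin{proof}
Let objects $(C_v,f_v)$ be given. The map $C_v\to\Delta_v\times S$ is an isomorphism over the punctured disc, since this holds on each fiber over $S$. So $f_v=\exp(\xi_v)s$ there. By~\eqref{eq:acyclic}, the sheaf $V\boxtimes\mathfrak n$ on $\BP^1\times S$ has no cohomology. The Mayer--Vietoris sequence gives unique sections $\xi$ on $(\BP^1\setminus\Sigma)\times S$ and $\eta_v$ on $\Delta_v\times S$ with
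\[ \xi=\xi_v+\eta_v \]
on the overlaps. The maps $\exp(\eta_v)f_v$ and $\exp(\xi)s$ glue to a family of stable maps. Hence restriction is essentially surjective.

Next take two global families, equal to $\exp(\xi)s$ and $\exp(\xi')s$ away from~$\Sigma$, and morphisms $(\phi_v,\eta_v)$ between their restrictions. The $\eta_v$ glue with $\xi'-\xi$ to a global section of $V\boxtimes\mathfrak n$, so all of them vanish. The $\phi_v$ then glue with the identity to a unique isomorphism of stable maps. Hence restriction is fully faithful.

Finally, let $f\colon C\to W$ be a family, with projections $\sigma\colon C\to S$ and $h\colon C\to\BP^1$. The virtual tangent complex is $R\sigma_*$ of the derived dual of $[f^*\Omega_W\to\Omega_{C/S}]$, placed in degrees $0$ and $1$. We have $R\sigma_*h^*V=0$ by~\eqref{eq:acyclic}. So we may use instead the complex
\[ K=\big[f^*\Omega_W\to\Omega_{C/S}\oplus h^*V^\vee\big]\,. \]
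Away from $\Sigma$, its differential is a map of vector bundles which is invertible modulo $\mathfrak n$. Thus $K$ is exact there, and the pushforward of its dual is a sum of contributions from the discs. The differential of $\exp(\eta)$ identifies the complexes of $f_v$ and $\exp(\eta)f_v$, since the fields in $V$ commute. These identifications are compatible with composition, so each contribution is defined on $\CN_v$.
\end{proof}

\section{Proof of Theorems \ref{thm:sections} and \ref{thm:modular}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:sections}}
Fix a section $s$. For each $v\in\Sigma$, choose a lift of $s|_{\Delta_v}$ along $\rho$, and let $D_{m(v)}$ be the divisor which it meets. Acting by a holomorphic map $\Delta_v\to T\times\BC^{r-k}$, we may identify this lift with the section $s_0$ of $W_{m(v)}$ over $\Delta_v$. The identification respects the vector fields.

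For an object of $\CN_v$, the fibers of the proper map $C_v\to\Delta_v\times S$ are points or trees of spheres. So $f_v$ has a unique lift along $\rho$ which extends the chosen lift of~$s$. Thus $\CN_v$ for $X$ is equivalent to $\CN_0$ for $W_{m(v)}$. The complexes $K$ agree, because $\rho$ is a local isomorphism.

Let $M(s,\alpha)\subset M(X,s)$ be the open and closed locus where the lifted trees have classes $\alpha=(\alpha_v)$. Applying Proposition~\ref{prop:gluing} to $X$ and to each model, we get an isomorphism
\begin{equation}\label{eq:iso}
M(s,\alpha)\cong\prod_{v\in\Sigma}M_{m(v)}(\alpha_v)
\end{equation}
which identifies the virtual tangent complexes. Both sides are proper Deligne--Mumford stacks, so the isomorphism is algebraic by GAGA~\cite{Lu}.

We now use Siebert's formula~\cite{Si}. Let $M$ be a Deligne--Mumford stack which embeds in a smooth one and has a perfect obstruction theory of virtual dimension zero with a global resolution. Then
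\[ [M]^{vir}=\big\{c(T^{vir})^{-1}\cap c_F(M)\big\}_0\,, \]
where Fulton's class $c_F(M)$ depends only on $M$. This applies to both sides of~\eqref{eq:iso}, so their virtual classes have the same degree. Summing over $s$ and $\alpha$ and using Proposition~\ref{prop:local} proves the first formula.

Suppose that $X_v$ is irreducible, that is, $\Lambda=\BZ^k$. Write $\rho_*d=\sum d_n\omega(n)$ for a function $\omega\colon\BZ^k\to H_2(X,\BQ)$. Since $\rho_*$ is invariant under translations, the first differences of $\omega$ are affine. So $\omega=Q_v/2$ up to an affine function, for a quadratic form $Q_v$. All $\delta_n$ have the same image under $\rho_*$, and $\sum d_n=0$. Hence the product $\prod\delta_n^{d_n}$ drops out of~\eqref{eq:system}. What remains is the multinomial expansion of the logarithm of~\eqref{eq:mahler}.\qed

\subsection{Proof of Theorem~\ref{thm:modular}}
Let $\Sigma_k$ be the set of fibers of rank $k$. A fiber of rank one is the union of an elliptic curve and a $\BC^*$-bundle over an elliptic curve. A fiber of rank two is a union of torus orbits, exactly two of which are points. Therefore $\chi(X)=2|\Sigma_2|$. By Theorem~\ref{thm:sections},
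\begin{equation}\label{eq:threefold}
\bZ_{X,H}=\Theta\cdot\prod_{v\in\Sigma_1}\prod_{n\geq1}(1-q^{na_v})^{-1}\cdot\prod_{v\in\Sigma_2}\exp(-\mu_v)\,,\qquad\Theta=\sum_sq^{H\cdot s}\,.
\end{equation}
Here the $a_v$ are positive integers, and $\mu_v$ is $\mu$ evaluated at $q_i=q^{H\cdot C_i}$.

\noindent\textbf{Step 1.} \emph{The series $\Theta$.} The fibration has no constant part, since $H^0(V)=0$. By the Lang--N\'eron theorem, the group of sections is finitely generated. Near $v\in\Sigma$, any two sections have lifts meeting the same divisor $D_m$, so they differ by a map $\Delta_v\to T\times\BC^{2-k}$. Translation by a section $s$ therefore extends to an automorphism $t_s$ of~$X$.

By the theorem of the square, $(t_s^*-1)(t_{s'}^*-1)H$ is trivial on the generic fiber. All fibers are integral, so this class is a multiple of the fiber class, and it is invariant under translations. Hence $s\mapsto H\cdot s$ is a polynomial of degree at most two with integer values. It is positive and takes each value finitely often, so its quadratic part is positive definite modulo torsion. Completing the square, we see that $\Theta$ is, up to a constant and a rational power of $q$, the theta series of a rational coset of a positive definite lattice.

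\noindent\textbf{Step 2.} \emph{Parts (i) and (iii).} Up to powers of $q$, the factors from $\Sigma_1$ are $\eta(a_v\tau)^{-1}$. This proves~(i). By Theorem~\ref{thm:product}, the correction in~(iii) replaces $\exp(-\mu_v)$ by $\chi_{10}(\tau A_v)^{-1/20}$, up to a power of $q$. Here $A_v$ is the integral positive definite matrix of $H\cdot Q_v$. The function $\chi_{10}(\tau A_v)$ is a nonzero modular form of weight $20$ for $\Gamma_0(\det A_v)$. This proves~(iii).

\noindent\textbf{Step 3.} \emph{Part (ii).} Put $\tau=it$. By Lemma~\ref{lem:asymptotic}, the series~\eqref{eq:threefold} converges for large $t$ and continues real analytically to all $t>0$. Apply that lemma to each $\mu_v$, and the modular transformation laws to the other factors. As $t\to0$, we obtain
\begin{equation}\label{eq:asymptotic}
\bZ_{X,H}(it)=C\,t^\nu\exp\big(\kappa/t+\kappa't-\gamma t^2\big)\big(1+O(e^{-\varepsilon/t})\big)
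\end{equation}
with $C\neq0$. Since $\Sigma_2$ is nonempty, $\gamma>0$.

On the other hand, a modular form of weight $j$, evaluated at $it$, is $t^{-j}$ times a power series in $e^{-2\pi/(ht)}$, where $h$ is a period at the cusp $0$. Also
\[ E_2(it)=-t^{-2}E_2(i/t)+6/(\pi t)\,. \]
So every nonzero $F\in\CK$ satisfies
\[ F(it)=e^{\kappa_1/t}R(t)\big(1+O(e^{-\varepsilon/t})\big) \]
for a nonzero rational function $R$. Suppose that $F$ has the expansion $q^c\,\bZ_{X,H}^N$. The two functions then agree for all $t>0$. Comparing with~\eqref{eq:asymptotic}, we find that $R$ has the Laurent expansion of $C^Nt^{N\nu}\exp(\kappa''t-N\gamma t^2)$ for some $\kappa''$. This function is not rational, which is a contradiction.\qed

\section{Examples}\label{sec:examples}

\begin{example}
Let $R\to\BP^1$ be a rational elliptic surface with $12$ nodal fibers and fiber class $F$. Theorem~\ref{thm:sections} gives the formula of~\cite{BL},
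\[ \bZ_R=\sum_{s\in E_8}q^{[s]}\prod_{n\geq1}(1-q^{nF})^{-12}\,. \]
The fiber product of two general such surfaces is the Schoen threefold. Its $24$ singular fibers have rank one, and we recover the modular series of~\cite{HSS}.
\end{example}

\begin{example}
Let $X_2$ be the blowup of $R\times_{\BP^1}R$ along the diagonal, which is the banana manifold of~\cite{Br}. By Tate's uniformization, the fiber product is covered near each singular fiber by the toric variety of the square tiling. The blowup cuts all squares along parallel diagonals. So $X_2$ has $12$ irreducible toric fibers of rank two, and $\bZ_{X_2,H}$ is not quasimodular for any ample $H$.

Expanding~\eqref{eq:theta} directly gives
\[ \mu=-\sum_{i<j}q_iq_j+4q_1q_2q_3-\frac32\sum_{i<j}q_i^2q_j^2-6q_1q_2q_3(q_1+q_2+q_3)+\cdots\,. \]
This agrees with Theorem~\ref{thm:product}. The coefficient $-\frac32=e(0)+\frac12e(0)$ belongs to a class of divisibility two.
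\end{example}

\begin{example}
For $r\geq3$, map the $r$-fold fiber power of $R$ rationally to $\prod_{i<j}X_2$, and let $X_r$ be the normalization of the closure of the image. Near a singular fiber, $X_r$ is described by the subdivision of $\BR^r$ along the hyperplanes on which some $x_i$ or $x_i-x_j$ is an integer. This is a unimodular triangulation, so $X_r$ is nonsingular and projective with $12$ irreducible toric fibers of rank~$r$. Its series is the sum of $q^{[s]}$ over $s\in E_8^{\oplus r}$, divided by $12$ Mahler measures of theta functions of genus~$r$.
\end{example}

\appendix
\section{An asymptotic expansion}

Fix $h_1,h_2,h_3>0$, and substitute $q_i=e^{-2\pi h_it}$ in~\eqref{eq:theta}. The quadratic term below is an instance of the $\zeta(3)$ correction to tropical integrals studied in~\cite{AGIS}. We only need its sign.

\begin{lemma}\label{lem:asymptotic}
The series $\mu$ converges for large $t$ and continues real analytically to all $t>0$. As $t\to0$,
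\[ \mu=\frac{c_{-1}}t-\log t+c_0+c_1t+\gamma t^2+O(e^{-\varepsilon/t}) \]
for real constants $c_i$ and some $\gamma,\varepsilon>0$.
\end{lemma}
\begin{proof}
Let $Q(a,b)=h_1a^2+h_2b^2+h_3(a+b)^2$, and give $\BR^2$ the norm of the dual form. For $(x,y)=e^{2\pi iu}$ with $u\in\BR^2$, Poisson summation gives
\[ \theta=\frac1{t\sqrt{\det Q}}\sum_{n\in\BZ^2}e^{-\pi|u-n|^2/t}>0\,. \]
So $\int_{\BR^2/\BZ^2}\log\theta\,du$ is real analytic in $t>0$. For large $t$ the logarithmic series converges absolutely, and the integral equals $\mu$.

The vectors $(1,0)$, $(0,-1)$, $(-1,1)$ sum to zero and have negative pairwise products under $Q$. A plane lattice is similar to its dual. Thus $\BR^2/\BZ^2$ is tiled by two acute lattice triangles, and each closed Voronoi cell lies in the open star of its center.

Let $\Gamma$ be one of the triangles, with vertices $n_1,n_2,n_3$, and move the origin to its circumcenter. The functions $L_i=-\pi|u-n_i|^2$ then have linear differences. Uniformly on $\Gamma$,
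\[ \log\sum_ne^{-\pi|u-n|^2/t}=\frac1t\max_iL_i(u)+G(u/t)+O(e^{-\varepsilon/t})\,, \]
where $G=\log\sum_ie^{L_i}-\max_iL_i$ depends only on those differences. The integral of $G(u/t)$ over $\Gamma$ is $t^2\int_{\Gamma/t}G$.

For $\{i,j,l\}=\{1,2,3\}$, let $G_{ij}$ be $\log(1+e^{-|L_i-L_j|})$ on the half-plane $L_i+L_j>2L_l$, and zero elsewhere. The logarithm is constant along the line $L_i=L_j$, and is even and exponentially decaying in the transverse direction. The side $n_in_j$ is perpendicular to this line, and the boundary of the half-plane passes through the origin. By evenness, the slope of that boundary does not affect the integral. Hence
\[ \int_{\Gamma/t}G_{ij}=\frac{\mathrm{const}}t+O(e^{-\varepsilon/t})\,. \]

Let $G^0=G-\sum_{i<j}G_{ij}$. On the chamber where $a=L_1-L_2$ and $b=L_2-L_3$ are positive,
\[ G^0=\log\Big(1+\frac{e^{-b}}{1+e^a}\Big)-\mathbf 1_{a>b}\,\log(1+e^{-a-b})\,, \]
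and the other five chambers are symmetric. So $G^0$ decays exponentially, and $\int_{\Gamma/t}G^0=\int_{\BR^2}G^0+O(e^{-\varepsilon/t})$. This proves the expansion, with $\gamma$ a positive multiple of
\[ \int_0^\infty-\Li_2\Big(\frac{-1}{1+e^a}\Big)\,da-\frac38\,\zeta(3)\,. \]
Since $-\Li_2(-w)\geq w-w^2/4$ for $0\leq w\leq1$, the integral is at least $\log2-\frac14(\log2-\frac12)>0.64$. As $\frac38\zeta(3)<0.46$, we get $\gamma>0$.
\end{proof}

\end{document}
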